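\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H_\Gamma}
\newcommand{\cM}{\mathcal M_\Gamma}
\newcommand{\cR}{\mathcal R_K}

\title{Singular integrals along flat curves in nilpotent Lie groups:\\ a necessary and sufficient condition for $L^2$ boundedness}
\author{Claude}
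\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the curves in a simply connected nilpotent Lie group along which all Calder\'on--Zygmund singular integrals are bounded on $L^2$. The only standing assumption is that linear functionals of the velocity change monotonicity a bounded number of times. The curve may be flat, may have infinitely many corners, and need not be symmetric. For odd curves, the Hilbert transform is bounded if and only if an intrinsic doubling condition holds. This extends the Euclidean criteria of Nagel, Vance, Wainger, and Weinberg to all such groups. On the Heisenberg group the condition is explicit. The main tool is an almost orthogonality theorem that replaces the pointwise summation of Fourier multipliers.
\end{abstract}

\section{Introduction}

Let $G$ be a connected, simply connected nilpotent Lie group of dimension $n$ and step $s$, with Lie algebra $\g$. For a continuous curve $\Gamma:[-1,1]\to G$ with $\Gamma(0)=1$, consider the singular Radon transform
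$$
\cR f(x)=\int_{-1}^1 f\big(x\cdot\Gamma(t)^{-1}\big)K(t)\,dt .
$$
Here $K$ is a Calder\'on--Zygmund kernel: it is $C^1$ away from $0$, and
$$
\|K\|_{CZ}=\sup_t\big(|tK(t)|+|t^2K'(t)|\big)+\sup_{\epsilon>0}\Big|\int_{\epsilon<|t|<1}K\Big|<\infty .
$$
We call $\cR$ bounded if its truncations to $\epsilon<|t|<1$ are bounded uniformly in $\epsilon$. The kernel $1/t$ gives the Hilbert transform $\cH$. The associated maximal function is
$$
\cM f(x)=\sup_{0<r\le1}\frac1r\int_0^r\big|f\big(x\cdot\Gamma(t)^{-1}\big)\big|\,dt .
$$

These operators are well understood for curves that are analytic or of finite type \cite{Christ,RS,CNSW}. For real analytic singular Radon transforms, the condition for boundedness for every kernel is known \cite{SS,Z22}. For flat curves the model results are Euclidean. Say that a function $h\geq0$ has \emph{bounded doubling time} if $h(Ct)\ge2h(t)$ for some $C>1$ and all $0<t\le1/C$.

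\begin{theorem}[Nagel, Vance, Wainger, and Weinberg \cite{NVWW83,NVWW85}]\label{nvww}
Let $\Gamma(t)=(t,\alpha(t))$ be an odd curve in $\R^2$, convex and $C^2$ for $t>0$, with $\alpha'(0)=0$. Then $\cH$ is bounded on $L^2$ if and only if $h_2(t)=t\alpha'(t)-\alpha(t)$ has bounded doubling time. In that case $\cM$ is bounded on $L^2$.
\end{theorem}

The same authors found the criterion for even curves, and for odd convex curves in $\R^n$ \cite{NVWW83,NVWW86}. Stronger, infinitesimal doubling conditions give $L^p$ bounds \cite{CCVWW,CVWW}.

Much less is known on noncommutative groups. Let $\mathbb H^1=\R^3$ with the product $x\cdot y=x+y+(0,0,\frac12(x_1y_2-x_2y_1))$. Carbery, Wainger, and Wright \cite{CWW} and Kim \cite{Kim00,Kim02} treated families of curves in $\mathbb H^1$ built from a single convex function; see also \cite{SW} for variable curves in the plane. Zhang \cite{Z24} allowed an independent third component. For $\Gamma(t)=(t,\alpha(t),\beta(t))$ write
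$$
\bar\beta=\beta-\frac12\int_0^th_2,\qquad
\bar D_3=\alpha''\bar\beta'''-\alpha'''\bar\beta'',\qquad
\bar h_3=\frac{\bar\beta''}{\alpha''}h_2-(t\bar\beta'-\bar\beta).
$$

\begin{theorem}[Zhang \cite{Z24}]\label{zhang}
Let $\Gamma$ be odd and $C^3$ for $t>0$, with $\alpha'(0)=0$. Suppose that $\alpha''$, $\bar D_3$, and three further determinants of the same kind are positive for $t>0$. Suppose also that $th_2'\gtrsim h_2$ and $t\bar h_3'\gtrsim\bar h_3\gtrsim\int_0^th_2$. Then $\cH$ and $\cM$ are bounded on $L^p(\mathbb H^1)$ for $1<p<\infty$.
\end{theorem}

Zhang points to two open directions: other nilpotent groups, and the characterization of boundedness in the non-analytic case. We give such a characterization on $L^2$, for every $G$ and for the following class of curves.

\begin{definition}
Let $\Gamma$ be locally absolutely continuous away from $0$, with velocities $V=\Gamma^{-1}\Gamma'$ and $\tilde V=\Gamma'\Gamma^{-1}$. We say that $\Gamma$ has \emph{finite order} if there is $d$ such that, for every $\xi\in\g^*$, the functions $\xi(V)$ and $\xi(\tilde V)$ are piecewise monotone with at most $d$ pieces.
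\end{definition}

We always take the velocities to be right-continuous. The class contains the curves in Theorems \ref{nvww} and \ref{zhang}, the convex curves of \cite{NVWW86}, convex plane polygons with infinitely many sides, and all curves definable in an o-minimal structure.

\begin{definition}
A \emph{Lie norm} is a norm on $\g$ with $\|[X,Y]\|\le\|X\|\|Y\|$. Given one, put $\ell(J)=\int_J\|V\|$. For integers $j\le0$ put $I_j=[2^{j-1},2^j]$ and
$$
D_j=\ell(I_j)+\ell(-I_j)+\big\|\log\big(\Gamma(2^j)^{-1}\Gamma(-2^j)\big)\big\|.
$$
Define, with the supremum taken over all Lie norms,
$$
\nu(\Gamma)=\sup\#\big\{j:\ \min\big(\ell(I_j),\ell(-I_j)\big)\le1\ \text{ and }\ D_j>\tfrac12\big\}.
$$
\end{definition}

Thus $\nu(\Gamma)$ counts the scales at which one arm of the curve is short, although the two arms together are not concentrated near a point. We write $\Gamma^{-1}$ for the curve $t\mapsto\Gamma(t)^{-1}$. Our main result is the following.

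\begin{theorem}\label{main}
Let $\Gamma$ have finite order. Then $\cR$ is bounded on $L^2(G)$ for every Calder\'on--Zygmund kernel $K$ if and only if
$$
\nu(\Gamma)+\nu(\Gamma^{-1})<\infty .
$$
In that case $\|\cR\|_{2\to2}\le C_{n,d}\big(1+\nu(\Gamma)+\nu(\Gamma^{-1})\big)\|K\|_{CZ}$.
\end{theorem}

For odd curves, that is, when $\Gamma(-t)=\Gamma(t)^{-1}$, the criterion becomes a doubling condition, and one kernel suffices to test it.

\begin{theorem}\label{odd}
Let $\Gamma$ be odd and of finite order. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cH$ is bounded on $L^2(G)$.
\item[(b)] $\cR$ is bounded on $L^2(G)$ for every Calder\'on--Zygmund kernel $K$.
\item[(c)] There is $L>1$ such that, for every Lie norm and every $0<t\le1/L$,
\begin{equation}\label{D}
\ell([t,Lt])\le1\quad\Longrightarrow\quad\|\log\Gamma(t)\|\le L .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{max}
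Let $\Gamma$ be odd and of finite order. Suppose that \eqref{D} holds with $\ell((0,t])$ in place of $\|\log\Gamma(t)\|$. Then $\cM$ is bounded on $L^p(G)$ for $2\le p\le\infty$.
\end{theorem}

\begin{corollary}\label{heis}
Let $\Gamma(t)=(t,\alpha(t),\beta(t))$ be a continuous odd curve in $\mathbb H^1$. Suppose that for $t>0$ it is $C^3$, $\alpha''>0$, and $\bar D_3>0$. Then $\cH$ is bounded on $L^2(\mathbb H^1)$ if and only if
$$
h_2\quad\text{and}\quad th_2+\bar h_3\quad\text{have bounded doubling time.}
$$
In that case $\cM$ is bounded on $L^p(\mathbb H^1)$ for $2\le p\le\infty$.
\end{corollary}

\begin{remark}
At $p=2$, Corollary \ref{heis} removes the three extra determinant conditions and the domination condition $\bar h_3\gtrsim\int_0^t h_2$ from Theorem \ref{zhang}, and replaces infinitesimal doubling by the exact condition. It does not contain the rest of that theorem. We make no claim about $\cR$ for $p\ne2$. Even in the plane, bounded doubling time does not imply $L^p$ bounds for all $p$; see \cite{CCVWW,SWWZ}.
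\end{remark}

The difficulty is the following. Under the hypothesis of Theorem \ref{main}, a dyadic piece of the curve may be straight, so it has no smoothing in transverse directions. Products of two distant pieces need not be small, and the Cotlar--Stein lemma does not apply. In $\R^n$ one observes instead that only boundedly many pieces matter at each frequency. Theorem \ref{AO} is a form of this principle that holds in every unitary representation of $G$, with Lie norms in the role of frequencies. Its proof is a self-improving $TT^*$ argument, in the spirit of Kolmogorov, Seliverstov, and Plessner, combined with an induction along a flag of ideals. The smoothing effect of repeated convolution, and its transfer from free groups, come from Christ \cite{Christ} and Ricci and Stein \cite{RS}. Convex bodies adapted to a flat curve go back to \cite{CCVWW}.

Section \ref{s2} introduces boxes and atoms, and Section \ref{s3} builds a Littlewood--Paley decomposition adapted to them. Section \ref{s4}, the core of the paper, proves the almost orthogonality theorem. Theorem \ref{main} is proved in Section \ref{s5}, and the remaining results in Section \ref{s6}.

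\section{Boxes and atoms}\label{s2}

Throughout, $\pi$ is a strongly continuous unitary representation of $G$. Implicit constants depend only on $n$ and, from Section \ref{s5} on, on $d$.

A \emph{box} is a closed convex symmetric set $B\subset\g$ with $[B,B]\subset B$. Let $\|\cdot\|_B$ be its Minkowski functional, with values in $[0,\infty]$. The norm of a set or list of vectors is the supremum of the norms of its members. The smallest box containing a set $N$ is denoted by $\langle N\rangle$. It is the closed convex symmetric hull of $N$ and its iterated brackets. Hence
\begin{equation}\label{dil}
RB\subset\langle RB\rangle\subset R^sB\qquad(R\ge1).
\end{equation}
If $B$ is a compact box and $\mathfrak a$ is an ideal, then $B+\mathfrak a$ is a box. Lie norms correspond to compact boxes with nonempty interior. If $\|\cdot\|$ is a Lie norm and $R\ge1$, then $R\|\cdot\|$ is a Lie norm, and by \eqref{dil} there is a Lie norm $\|\cdot\|_R$ with
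\begin{equation}\label{rescale}
R^{-s}\|\cdot\|\le\|\cdot\|_R\le R^{-1}\|\cdot\| .
\end{equation}

A \emph{frame} of a compact convex symmetric set $N$ is a list of $n$ vectors in $N$ such that every element of $N$ is a combination of them with coefficients in $[-1,1]$. To obtain one, maximize the determinant over bases of $\operatorname{span}N$ taken from $N$, and pad with zeros.

\begin{definition}
A \emph{cell} is a pair $(B,N)$, where $B$ is a compact box and $N\subset B$ is a compact convex symmetric set with $[B,N]\subset N$. The \emph{load} of a finite family of cells is
$$
\sup_{B\text{ a box}}\ \sum_{\alpha:\,B_\alpha\subset B}\|N_\alpha\|_B^\kappa .
$$
The exponent $\kappa\in(0,1)$ is fixed in \eqref{kappa}.
\end{definition}

It suffices to take the supremum over unit balls of Lie norms. Indeed, replacing $B$ by the box $B'$ generated by those $B_\alpha$ that it contains can only increase the sum. If $U$ is a fixed ball, then $B'$ is the decreasing intersection of the boxes $\langle B'\cup\eta U\rangle$ as $\eta\downarrow0$.

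Let $F$ be the free step $s$ nilpotent group on $r$ generators. A list $\bX=(X_1,\dots,X_r)$ in $\g$ determines a homomorphism $F\to G$, and so a representation $\pi_{\bX}$ of $F$. For a polynomial map $\Phi:\R^m\to F$ put
$$
P_\Phi(\bX)=\int_{[0,1]^m}\pi_{\bX}(\Phi(u))\,du .
$$
We call $\Phi$, or $P_\Phi$, \emph{full} if the image of $\Phi$ in $F/[F,F]=\R^r$ lies in no affine hyperplane. The basic example is
$$
Q(\bX)=\int_{[0,1]^r}\pi\big(e^{u_1X_1+\dots+u_rX_r}\big)\,du .
$$
The adjoint of a full average is full. The product of full averages on two lists is a full average on the concatenated list.

\begin{lemma}[cf.\ \cite{Christ,RS}]\label{smooth}
If $\Phi$ is full, there is $\delta>0$ such that for all $\bX$ and all $X\in\g$,
$$
\|(\pi(e^X)-1)P_\Phi(\bX)\|+\|P_\Phi(\bX)(\pi(e^X)-1)\|\lesssim_\Phi\|X\|_{\langle\bX\rangle}^\delta .
$$
\end{lemma}

\begin{proof}
We may assume $\|X\|_{\langle\bX\rangle}\le1$. Then $X$ is the image of an element $Z$ of the Lie algebra of $F$ with $|Z|\lesssim\|X\|_{\langle\bX\rangle}$. Put $P=P_\Phi(\bX)$ and $S=\pi(e^X)-1$. We have $(PP^*)^k=P_{\Theta_k}$, where
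$$
\Theta_k=\Phi(u_1)\Phi(u_2)^{-1}\cdots\Phi(u_{2k-1})\Phi(u_{2k})^{-1}.
$$
The Zariski closures of the images of the $\Theta_k$ are irreducible and increasing, so they stabilize to an algebraic subgroup. By fullness this subgroup maps onto $F/[F,F]$, so it equals $F$. Fix a power of two $k$ for which some maximal minor $J$ of $D\Theta_k$, of size $\dim F$, is a nonzero polynomial.

Choose a smooth cutoff $\psi$, supported in the open cube where $|J|>\eta$, with $\int|1-\psi|\lesssim\eta^c$ and $|\nabla\psi|\lesssim1/\eta$. By Cramer's rule, the right-invariant vector field $Z$ lifts through $\Theta_k$ to a vector field with rational coefficients and denominator $J$. Integration by parts gives
$$
\|S(PP^*)^k\|\lesssim\eta^c+\eta^{-2}|Z|.
$$
Choosing $\eta$ gives a positive power of $|Z|$. Finally, $\|SP\|^2\le2\|SPP^*\|$ and $\|S(PP^*)^i\|^2\le2\|S(PP^*)^{2i}\|$. The second term is handled by taking adjoints.
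\end{proof}

\begin{definition}
Mark some of the generators of $F$. Let $\Phi,\Psi$ be full maps that agree modulo the normal subgroup generated by the marked generators. The operator $P_\Phi(\bX)-P_\Psi(\bX)$ is called an \emph{atom}, and the $X_i$ are its \emph{generators}. Its cell is $(B,N)$, where $B=\langle\bX\rangle$, and $N$ is the convex symmetric hull of the marked $X_i$ and of all iterated brackets with a marked entry.
\end{definition}

If $\bY$ is the list of marked vectors, then
\begin{equation}\label{marked}
\|N\|_{B'}=\|\bY\|_{B'}\qquad\text{for every box }B'\supset B .
\end{equation}
Only finitely many maps $\Phi,\Psi$ occur in this paper. We fix one $\delta\in(0,1)$ for which Lemma \ref{smooth} holds for all of them.

\begin{definition}
An operator $E$ is \emph{controlled} by the cell $(B,N)$ with constant $M$ if $\|E\|\le M$ and
\begin{align}
\|E(\pi(e^X)-1)\|&\le M\|X\|_B^\delta,\label{ca}\\
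\|Ef\|&\le M\sup_{Y\in N}\|(\pi(e^Y)-1)f\|.\label{cb}
\end{align}
When no constant is mentioned, $M\lesssim1$.
\end{definition}

\begin{lemma}\label{atom}
An atom $E$ and its adjoint are controlled by the cell $(B,N)$ of $E$, and $\|E\|\lesssim\|N\|_B^{\delta/2}$. For $g\in G$, the operator $\pi(g)E$ is controlled by $(B,N)$, and its adjoint by $(\Ad_gB,\Ad_gN)$.
\end{lemma}

\begin{proof}
Lemma \ref{smooth} gives \eqref{ca}. For $u$ in the cube, the image of $\Psi(u)^{-1}\Phi(u)$ in $G$ lies in $\exp(CN)$, which gives \eqref{cb}. The adjoint is an atom with the same cell.

Let $\bB$ be a frame of $B$ and let $\Lambda\ge1$. By \eqref{ca}, $\|E(1-Q(\bB/\Lambda))\|\lesssim\Lambda^{-\delta}$. By \eqref{cb} and Lemma \ref{smooth}, $\|EQ(\bB/\Lambda)\|\lesssim(\Lambda\|N\|_B)^\delta$. Taking $\Lambda=\|N\|_B^{-1/2}$ gives the norm bound. The last assertion follows by conjugation.
\end{proof}

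\section{Littlewood--Paley theory}\label{s3}

Let $(B,N)$ be a cell with frames $\bB$ and $\bN$, and let $\bW$ be any list of $n$ vectors in $B$. For a large power of two $\Lambda$, put
\begin{equation}\label{Pi}
\bZ=(\bW/\Lambda,\ \bB/\Lambda^2,\ \bN/\Lambda^2),\qquad\Pi_\Lambda=\big(1-Q(\Lambda\bN)\big)Q(\bZ).
\end{equation}
Roughly, $\Pi_\Lambda$ keeps the frequencies that are not too large along $B$ and not too small along $N$.

Fix an integer $b\ge4(s+1)/\delta$ and a large power of two $\Lambda_0\ge3^sn$. Put
\begin{equation}\label{kappa}
\Lambda_k=\Lambda_0^{b^k},\qquad\sigma=\frac\delta{6b},\qquad\kappa=\frac\sigma{4s+4},
\end{equation}
and attach to the cell the square function
$$
q(f)^2=\sum_{k\ge0}\Lambda_k^{-\sigma}\|\Pi_{\Lambda_k}f\|^2 .
$$

\begin{proposition}\label{LP}
Suppose that $E$ is controlled by $(B,N)$ and $E^*$ by $(B',N')$. Let $q$ and $q'$ be the corresponding square functions, formed with any admissible lists $\bW$ and $\bW'$. Then
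$$
|\langle Ef,g\rangle|\lesssim q(f)\,q'(g).
$$
\end{proposition}

\begin{proof}
We first make two observations about an operator $E$ controlled by $(B,N)$ with constant $M$. Write $1-\Pi_\Lambda=(1-Q(\bZ))+Q(\Lambda\bN)Q(\bZ)$.

First, $Q(\bZ)$ is an average of operators $\pi(e^Z)$ with $\|Z\|_B\lesssim1/\Lambda$, and $\|N\|_{\langle\Lambda\bN\rangle}\le n/\Lambda$. So \eqref{ca}, \eqref{cb}, and Lemma \ref{smooth} give
$$
\|E(1-\Pi_\Lambda)\|\lesssim M\Lambda^{-\delta}.
$$

Second, if $Z\in RB$ with $R\ge1$, then $\Ad(e^{\pm Z})$ maps $B$ into $CR^sB$ and $N$ into $CR^sN$. Hence $E\pi(e^Z)$ is controlled by the same cell with constant $CR^sM$. Averaging shows that $E(1-\Pi_\Lambda)$ is controlled with constant $C\Lambda^sM$. This is at most $\Lambda^{s+1}M$ for $\Lambda\geq\Lambda_0$, if $\Lambda_0$ is large.

Let $U_0=1$ and $U_{k+1}=U_k(1-\Pi_{\Lambda_k})$. Then $\|U_k\|\le3^k$ and
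$$
1=\sum_{k<m}U_k\Pi_{\Lambda_k}+U_m .
$$
By the second observation, $EU_k$ is controlled with constant $\lesssim(\Lambda_0\cdots\Lambda_{k-1})^{s+1}\le\Lambda_k^{\delta/2}$. By the first, $\|EU_{k+1}\|\lesssim\Lambda_k^{-\delta/2}=\Lambda_{k+1}^{-3\sigma}$. The same holds for $E^*$ and the operators $U_k'$. Therefore
$$
\|U_l'^*EU_k\|\lesssim\min\big(3^l\Lambda_k^{-3\sigma},\,3^k\Lambda_l^{-3\sigma}\big)\lesssim(\Lambda_k\Lambda_l)^{-\sigma}.
$$
Insert the two resolutions of the identity and let $m\to\infty$. The remainders have norm $O(3^m\Lambda_m^{-3\sigma})$, so
$$
E=\sum_{k,l}\Pi_{\Lambda_l}'^*\,(U_l'^*EU_k)\,\Pi_{\Lambda_k}.
$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Key estimates: the $TT^*$ method}\label{s4}

The goal of this section is the following theorem.

\begin{theorem}\label{AO}
Let $\{E_\alpha\}$ be a finite family of operators and let $A\ge1$. Suppose that the $E_\alpha$ are controlled by a family of cells of load at most $A$, and that the $E_\alpha^*$ are controlled by a possibly different family of load at most $A$. Then
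$$
\Big\|\sum_\alpha E_\alpha\Big\|\lesssim A .
$$
\end{theorem}

\subsection{Proof of Theorem \ref{AO}}

Fix ideals $0=\g_0\subset\g_1\subset\dots\subset\g_n=\g$ with $\dim\g_k=k$.

Let $\bY$ and $\bZ$ be lists of length $n$ and $3n$. A \emph{standard atom} is either
$$
\big(Q(\bY/2)-Q(\bY)\big)Q(\bZ),
$$
with generators $(\bY,\bZ)$, or
$$
\big(1-Q(\bY)\big)Q(\bZ),
$$
where $\bY$ consists of the last $n$ entries of $\bZ$ and the generators are $\bZ$. In both cases $\bY$ is marked. A family of standard atoms has \emph{depth} $k$ if the first $n$ entries of $\bZ$ form the same list $\bW$ for all its members, and all generators lie in $\langle\bW\rangle+\g_k$.

Fix an integer $m$. Let $\beta_k$ be the least constant such that
$$
\sum_\alpha\|S_\alpha f\|^2\le\beta_kA\|f\|^2
$$
for every $A\ge1$ and every family of at most $m$ standard atoms $S_\alpha$ of depth $k$ and load at most $A$. Trivially $\beta_k\le4m$. The theorem rests on two lemmas, in which all constants are independent of $m$.

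\begin{lemma}\label{step}
Let $(B_\alpha,N_\alpha)$ be at most $m$ cells with load at most $A$, where $A\ge1$. Suppose that $B_0$ is a compact box with
$$
B_0\subset B_\alpha\subset3^sB_0+\g_k\qquad\text{for all }\alpha.
$$
Form the square functions $q_\alpha$ with a fixed frame $\bW$ of $B_0$. Then
$$
\sum_\alpha q_\alpha(f)^2\lesssim(1+\beta_k)A\|f\|^2 .
$$
\end{lemma}

\begin{lemma}\label{beta}
We have $\beta_k\lesssim1$ for $0\le k\le n$.
\end{lemma}

To deduce Theorem \ref{AO}, let $m$ be the size of the family. By Proposition \ref{LP},
$$
\sum_\alpha|\langle E_\alpha f,g\rangle|\lesssim\Big(\sum_\alpha q_\alpha(f)^2\Big)^{1/2}\Big(\sum_\alpha q_\alpha'(g)^2\Big)^{1/2}.
$$
Now apply Lemma \ref{step} with $B_0=\{0\}$ and $k=n$, and then Lemma \ref{beta}.

\begin{proof}[Proof of Lemma \ref{step}]
Fix $\Lambda=\Lambda_i$. Call $\alpha$ exceptional if $N_\alpha\not\subset\Lambda^{-3}B_0+\g_k$. The box $B^*=\langle3^sB_0\rangle+\g_k$ contains every $B_\alpha$ and lies in $CB_0+\g_k$. An exceptional $\alpha$ therefore has $\|N_\alpha\|_{B^*}\gtrsim\Lambda^{-3}$. So there are $O(A\Lambda^{3\kappa})$ exceptional indices, and for these we use $\|\Pi_{\alpha,\Lambda}\|\le2$.

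For the other indices we telescope over dyadic $R$:
$$
1-Q(\Lambda\bN_\alpha)=\big(1-Q(\bN_\alpha/\Lambda^2)\big)+\sum_{\Lambda^{-2}<R\le\Lambda}\big(Q(R\bN_\alpha/2)-Q(R\bN_\alpha)\big).
$$
This writes $\Pi_{\alpha,\Lambda}$ as a sum of $O(\log\Lambda)$ standard atoms $S_{\alpha,R}$, with marked lists $R\bN_\alpha$ and $\Lambda^{-2}\le R\le\Lambda$.

Fix $R$. The family $\{S_{\alpha,R}\}_\alpha$ has at most $m$ members. It has depth $k$. Indeed, the common list is $\bW/\Lambda$, the box $\langle\bW/\Lambda\rangle$ contains $B_0/(n\Lambda)$, and all other generators lie in $3^s\Lambda^{-2}B_0+\g_k$.

To bound its load, let $B$ be a box containing the generators of $S_{\alpha,R}$. Then $B_\alpha\subset B^+:=\langle n\Lambda^2B\rangle$, and by \eqref{dil},
$$
\|R\bN_\alpha\|_B\lesssim\Lambda^{2s+1}\|N_\alpha\|_{B^+}.
$$
In view of \eqref{marked}, the load is $O(A\Lambda^{(2s+1)\kappa})$. Altogether,
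$$
\sum_\alpha\|\Pi_{\alpha,\Lambda}f\|^2\lesssim(1+\beta_k)A\,\Lambda^{(2s+1)\kappa}(\log\Lambda)^2\|f\|^2 .
$$
Multiply by $\Lambda^{-\sigma}$ and sum over $i$. The series converges because $(2s+1)\kappa<\sigma/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{beta}]
Let $\{S_\alpha\}$ be a family as in the definition of $\beta_k$, with cells $(B_\alpha,N_\alpha)$. Put $B_0=\langle\bW\rangle$, so that $B_0\subset B_\alpha\subset B_0+\g_k$.

If $k=0$, all the $B_\alpha$ equal $B_0$. Lemma \ref{atom} gives $\sum\|S_\alpha\|^2\lesssim\sum\|N_\alpha\|_{B_0}^\delta\le A$. Hence $\beta_0\lesssim1$.

Let $k\ge1$ and choose $Z\in\g_k\setminus\g_{k-1}$. Let $x_\alpha$ be the largest $x$ with $xZ\in B_\alpha+\g_{k-1}$, and order the family so that $x_\alpha$ is nondecreasing. Suppose $j<l$ and $X\in B_j$. Modulo $\g_{k-1}$ we can write $X=X_0+xZ$ with $X_0\in B_0$. Since $B_0\subset B_j$, we have $|x|\le2x_j\le2x_l$. Since also $B_0\subset B_l$, we get $X\in3B_l+\g_{k-1}$. Thus the box $B_{jl}=\langle B_j\cup B_l\rangle$ satisfies
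\begin{equation}\label{two}
B_0\subset B_{jl}\subset B_0+\g_k,\qquad B_l\subset B_{jl}\subset3^sB_l+\g_{k-1}.
\end{equation}

Expand the factor $S_j^*$ in $S_lS_j^*$. This exhibits the product as a difference of two atoms on the concatenated list of generators, with the marked vectors of $S_l$. So $S_lS_j^*$ is controlled by the corresponding cell $(B_{jl},N_{l|j})$. In the same way, its adjoint is controlled by the cell $(B_{jl},N_{j|l})$ given by the marked vectors of $S_j$. By Proposition \ref{LP},
$$
|\langle S_lS_j^*g_j,g_l\rangle|\lesssim q_{l|j}(g_j)\,q_{j|l}(g_l).
$$
Here we form $q_{l|j}$ with a frame of $B_0$, and $q_{j|l}$ with a frame of $B_l$.

For fixed $j$, the cells $(B_{jl},N_{l|j})$ have load at most $A$, by \eqref{marked}. The same is true of the cells $(B_{jl},N_{j|l})$ for fixed $l$. Lemma \ref{step} and the two parts of \eqref{two} give
$$
\sum_{l>j}q_{l|j}(g_j)^2\lesssim(1+\beta_k)A\|g_j\|^2,\qquad
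\sum_{j<l}q_{j|l}(g_l)^2\lesssim(1+\beta_{k-1})A\|g_l\|^2 .
$$
Expanding the square and using the Cauchy--Schwarz inequality, we obtain
$$
\Big\|\sum_\alpha S_\alpha^*g_\alpha\Big\|^2\lesssim A\,(1+\beta_k)^{1/2}(1+\beta_{k-1})^{1/2}\sum_\alpha\|g_\alpha\|^2 .
$$
By duality, $\beta_k\lesssim(1+\beta_k)^{1/2}(1+\beta_{k-1})^{1/2}$. Since $\beta_k$ is finite, $\beta_k\lesssim1+\beta_{k-1}$. The lemma follows by induction.
\end{proof}

\subsection{Differences of two averages}

A \emph{pair} is a symbol $\tau=(g,\bX;g',\bX')$, where $g,g'\in G$ and $\bX,\bX'$ are lists of $n$ vectors. Shorter lists are padded with zeros. Put
$$
E_\tau=\pi(g)Q(\bX)-\pi(g')Q(\bX'),\qquad\bY_\tau=\big(\log(g^{-1}g'),\ \bX'-\bX\big).
$$
The adjoint of $E_\tau$ is $E_{\tau^*}$, where $\tau^*=(g^{-1},-\Ad_g\bX;\ g'^{-1},-\Ad_{g'}\bX')$. Given a Lie norm, define the \emph{weight}
$$
\omega(\tau)=\begin{cases}\min(1,\|\bY_\tau\|)^\kappa&\text{if }\min(\|\bX\|,\|\bX'\|)\le1,\\0&\text{otherwise.}\end{cases}
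$$

\begin{corollary}\label{pairs}
Suppose that a finite family of pairs satisfies $\sum_\tau(\omega(\tau)+\omega(\tau^*))\le A$ for every Lie norm, where $A\ge1$. Then $\|\sum_\tau c_\tau E_\tau\|\lesssim A$ whenever $|c_\tau|\le1$.
\end{corollary}

\begin{proof}
Let $\bY=\bY_\tau$ and $Q_k=Q(2^{-k}\bY)$. Since $Q_k\to1$ strongly,
$$
E_\tau=E_\tau Q_0+\sum_{k\ge0}\pi(g)Q(\bX)(Q_{k+1}-Q_k)-\sum_{k\ge0}\pi(g')Q(\bX')(Q_{k+1}-Q_k).
$$
Each term is $\pi(g)$ or $\pi(g')$ times an atom. The generators are $(\bX,\bY)$, $(\bX,2^{-k}\bY)$, and $(\bX',2^{-k}\bY)$ respectively, and the second list is marked. Summing a geometric series in $k$ shows that these cells contribute $O(\omega(\tau))$ to the load.

By Lemma \ref{atom}, the adjoints are controlled by the conjugated cells. These contribute at most a constant times
$$
1_{\|\Ad_g\bX\|\le1}\min(1,\|\Ad_g\bY\|)^\kappa+1_{\|\Ad_{g'}\bX'\|\le1}\min(1,\|\Ad_{g'}\bY\|)^\kappa .
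$$
We claim that this is $O(\omega(\tau^*))$. We may assume that $\|\bY_{\tau^*}\|\le1$ and that one of the indicators is nonzero. Then $\Ad_g\bX$ and $\Ad_{g'}\bX'$ both have norm at most $2$. With $Z=\log(gg'^{-1})$, which is the first entry of $\bY_{\tau^*}$, we have
$$
\Ad_g\bY=\big(-Z,\ \Ad(e^Z)\Ad_{g'}\bX'-\Ad_g\bX\big),\qquad\Ad_{g'}\bY=\Ad(e^{-Z})\Ad_g\bY .
$$
Both lists have norm $O(\|\bY_{\tau^*}\|)$, which proves the claim. Apply Theorem \ref{AO} to finite partial sums and pass to the strong limit.
\end{proof}

\section{Boundedness of $\cR$}\label{s5}

In this section we prove Theorem \ref{main}. We take $\pi(g)f(x)=f(xg)$ on $L^2(G)$. Then $\cR$ is the adjoint of $\int\pi(\Gamma(t))\overline{K(t)}\,dt$, and we work with the latter operator. The hypotheses are unchanged when $\Gamma$ is replaced by $\Gamma^{-1}$.

\subsection{Chords and a counting lemma}

Fix a Lie norm. Let $\g^{(1)}=\g$ and $\g^{(i+1)}=[\g,\g^{(i)}]$, and let $|\cdot|_i$ be the quotient norm on $\g/\g^{(i+1)}$. Thus $|\cdot|_0=0$ and $|\cdot|_s=\|\cdot\|$. For each $i$ choose a frame of the dual unit ball. The \emph{break points} are $0$, $\pm1$, and the points where $\xi(V)$ changes sign or monotonicity, for $\xi$ in one of these frames. There are $O(1)$ break points. An interval is \emph{regular} if it contains none of them.

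On a maximal regular interval we have
\begin{equation}\label{uw}
\|V\|\approx u+w,
\end{equation}
where $u\ge0$ is nondecreasing and $w\ge0$ is nonincreasing as a function of $|t|$. The \emph{chord} of $J=[a,b]$ is $C_J=\log(\Gamma(a)^{-1}\Gamma(b))$.

\begin{lemma}\label{chord}
\begin{enumerate}
\item[(i)] If $\ell(J)\lesssim1$, then $\|C_J\|\lesssim\ell(J)$.
\item[(ii)] If $t_0$ is a point and $|J|(\|V(t_0)\|+\sup_J\|V\|)\lesssim1$, then $\|C_J-|J|V(t_0)\|\lesssim|J|\sup_J\|V-V(t_0)\|$.
\item[(iii)] If $J$ is regular and $\|C_J\|\lesssim1$, then $\ell(J)\lesssim\|C_J\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chen--Strichartz formula \cite{Str}, $C_J-\int_JV$ is a fixed linear combination of integrals, over simplices in $J^k$, of $k$-fold brackets of values of $V$, with $2\le k\le s$. This gives (i). It also gives (ii), because the brackets vanish when $V$ is constant.

For (iii), put $\ell_i=\int_J|V|_i$. The frame functionals of $V$ have constant sign on $J$, so $\ell_i\lesssim|\int_JV|_i$. The $|\cdot|_i$ norm of a $k$-fold bracket with $k\ge2$ is at most the product of the $|\cdot|_{i-1}$ norms of its entries. Hence $\ell_i\lesssim\|C_J\|+\sum_{k=2}^s\ell_{i-1}^k$. Now induct from $\ell_0=0$.
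\end{proof}

Suppose that $A=1+\nu(\Gamma)+\nu(\Gamma^{-1})$ is finite. Put $W_j=[2^{j-3},2^j]$ and $\bar D_j=D_{j-2}+D_{j-1}+D_j$.

\begin{lemma}\label{count}
We have $\sum_{j:\bar D_j\le1}\bar D_j^\kappa\lesssim A$. For $R\ge2$, there are $O(A\log R)$ indices $j$ such that $\bar D_j\ge1$ and $|t|\,\|V(t)\|\le R$ for some $t\in\pm W_j$.
\end{lemma}

\begin{proof}
For $\lambda\le1$, the Lie norm $\|\cdot\|/\lambda$ shows that at most $A$ indices have $\lambda/2<D_j\le\lambda$. This proves the first assertion. Applying the same fact to the norm $\|\cdot\|_R$ of \eqref{rescale} gives
\begin{equation}\label{logR}
\#\{j:\ \min(\ell(I_j),\ell(-I_j))\le R,\ D_j\ge1/R\}\lesssim A\log R .
\end{equation}

For the second assertion, it suffices to count those $j$ whose point $t$ lies in a given maximal regular interval, say in $t>0$. Let $t^*$ be the point belonging to the largest such $j$. After discarding $O(1)$ indices, we may assume that $[2^{j-3},2^{j+1}]$ lies in the regular interval and to the left of $t^*$.

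Consider all $i$ for which $I_i$ lies in the regular interval and to the left of $t^*$, and put $w_i=\int_{I_i}w$. Since $u\lesssim R/t^*$ there, \eqref{uw} gives
$$
w_i\lesssim\ell(I_i)\lesssim R+w_i,\qquad w_{i+1}\le2w_i .
$$
For a suitable constant $C_1$, each of our indices $j$ has $j+1\in\mathcal Z:=\{i:w_i\le C_1R\}$.

If $i\in\mathcal Z$ and $i+1\notin\mathcal Z$, then $\ell(I_{i+1})\approx R$. By \eqref{logR}, $\mathcal Z$ is therefore a union of $O(A\log R)$ intervals of integers. So, with $O(A\log R)$ exceptions, $j-2$, $j-1$, and $j$ all belong to $\mathcal Z$. One of these three indices $i$ has $D_i\ge1/3$ and $\ell(I_i)\lesssim R$. Apply \eqref{logR} once more.
\end{proof}

\subsection{Sufficiency}

For $J=[a,b]$, define the averages over the arc and over its chord:
$$
\cA(J)=\frac1{|J|}\int_J\pi(\Gamma(t))\,dt,\qquad\cC(J)=\pi(\Gamma(a))Q(C_J).
$$

\begin{proposition}\label{arc}
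Let $J_j\subset\pm W_j$ be intervals with $|J_j|\ge2^{j-3}$, and let $|c_j|\le1$. For finite sums,
$$
\Big\|\sum_jc_j\big(\cA(J_j)-\cC(J_j)\big)\Big\|+\Big\|\sum_jc_j\big(\cC(J_j)-\cC(I_j)\big)\Big\|\lesssim A .
$$
\end{proposition}

\begin{proof}
Let $J_-$ and $J_+$ be the halves of $J=[a,b]$. Then
$$
\tfrac12\cC(J_-)+\tfrac12\cC(J_+)-\cC(J)=\tfrac12\big(E_{\tau_-(J)}+E_{\tau_+(J)}\big),
$$
where
$$
\tau_-(J)=\big(\Gamma(a),C_{J_-};\ \Gamma(a),\tfrac12C_J\big),\qquad\tau_+(J)=\big(\Gamma(b),-C_{J_+};\ \Gamma(b),-\tfrac12C_J\big).
$$
Let $\mathcal D_m(J_j)$ be the partition of $J_j$ into $2^m$ equal intervals. Inscribed polygons converge uniformly to the arc, so in the strong topology
$$
\cA(J_j)-\cC(J_j)=\sum_{m\ge0}2^{-m-1}\sum_{J\in\mathcal D_m(J_j)}\big(E_{\tau_-(J)}+E_{\tau_+(J)}\big).
$$
The pairs $\tau_\pm(J)^*$ are the corresponding pairs for the curve $\Gamma^{-1}$. By Corollary \ref{pairs}, the first estimate will follow if we show, for every Lie norm, that
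\begin{equation}\label{gen}
\sum_j\sum_{J\in\mathcal D_m(J_j)}\omega(\tau_\pm(J))\lesssim A(m+1)2^{(1-\kappa)m}.
\end{equation}

The intervals $J$ that are not regular contribute $O(1)$ in total.

If $\bar D_j\le1$, then $\omega(\tau_\pm(J))\lesssim\ell(J)^\kappa$ by Lemma \ref{chord}(i). By H\"older's inequality the inner sum is $O(2^{(1-\kappa)m}\bar D_j^\kappa)$. Lemma \ref{count} sums this over $j$.

Now let $\bar D_j>1$, and let $J$ be regular with nonzero weight. By Lemma \ref{chord}(iii), one of $J,J_-,J_+$ has length $\ell\lesssim1$. So there is $t_0\in J$ with $|J|\,\|V(t_0)\|\lesssim1$. In particular $|t_0|\,\|V(t_0)\|\lesssim2^m$, and by Lemma \ref{count} only $O(A(m+1))$ indices $j$ occur. Lemma \ref{chord}(ii) gives
$$
\omega(\tau_\pm(J))\lesssim o(J)^\kappa,\qquad o(J)=\min\Big(1,\ |J|\sup_J\|V-V(t_0)\|\Big).
$$
For fixed $j$, all the intervals $J$ have the same size $|J|$. Truncate each function $|J|\xi(V)$, for $\xi$ in the frames, above and below at a large constant. The truncated functions have total variation $O(1)$, and their oscillations on $J$ dominate $o(J)$. Hence $\sum_Jo(J)\lesssim1$, and $\sum_Jo(J)^\kappa\lesssim2^{(1-\kappa)m}$. This proves \eqref{gen}.

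Finally, $\cC(J_j)-\cC(I_j)=E_\tau$ for a pair $\tau$ whose adjoint is the corresponding pair for $\Gamma^{-1}$. If $\bar D_j\le1$, its weight is $O(\bar D_j^\kappa)$. If $\bar D_j>1$, both intervals are regular, and the weight is nonzero, then Lemma \ref{chord}(iii) gives a point $t\in\pm W_j$ with $|t|\,\|V(t)\|\lesssim1$. By Lemma \ref{count} the total weight is $O(A)$, and Corollary \ref{pairs} applies.
\end{proof}

It follows that $\|\sum_jc_j(\cA(J_j)-\cA(I_j))\|\lesssim A$. We now decompose a kernel with $\|K\|_{CZ}\le1$. It suffices to consider truncations at $\epsilon=2^{j_0}$. For $j_0<j\le0$ put
$$
K_j=K1_{I_j\cup-I_j},\qquad m_j=\sum_{j_0<i\le j}\int K_i,\qquad k_j=K_j-m_j\frac{1_{I_j}}{|I_j|}+m_{j-1}\frac{1_{I_{j-1}}}{|I_{j-1}|},
$$
where $m_{j_0}=0$. The $m_j$ are bounded, so $\sum K_j-\sum k_j$ has $L^1$ norm $O(1)$.

Each $k_j$ has mean zero and total variation $O(2^{-j})$, and is supported in $2^{j-2}\le|t|\le2^j$. It is therefore an integral of normalized indicators of intervals $J=\pm[2^{j-3},r]$, with $2^{j-2}\le r\le2^j$, against a measure $\mu_j$ with $\|\mu_j\|\lesssim1$ and $\int d\mu_j=0$. Thus
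$$
\int\pi(\Gamma(t))k_j(t)\,dt=\int\big(\cA(J)-\cA(I_j)\big)\,d\mu_j(J).
$$
The sum over $j$ is a bounded multiple of an average of the sums just estimated. This proves sufficiency, with the stated bound.

\subsection{Necessity}

Suppose that every $\cR$ is bounded. The uniform boundedness principle gives $\|\cR\|\le M\|K\|_{CZ}$ for some $M$. By taking adjoints, it suffices to bound $\nu(\Gamma)$ using the operators $\int\pi(\Gamma(t))K(t)\,dt$.

Fix a Lie norm with unit ball $B$, and let $j$ be an index counted in $\nu(\Gamma)$. Say $\ell(I_j)\le1$; the other arm is treated in the same way. After discarding $O(1)$ indices, we may assume that both intervals $\pm[2^{j-3},2^{j+2}]$ are regular. Write
$$
\operatorname{dist}(J,J')=\inf_{t\in J,\,t'\in J'}\big\|\log\big(\Gamma(t)^{-1}\Gamma(t')\big)\big\| .
$$
We claim that $\operatorname{dist}(I_j,J_j)\gtrsim1$ for some $J_j\in\{I_{j\pm2},\,-I_j,\,-I_{j\pm2}\}$.

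By \eqref{uw}, one of $\ell(I_{j\pm1})$ is $\gtrsim\ell(I_j)$. So by Lemma \ref{chord}(iii), one of the distances $\operatorname{dist}(I_j,I_{j\pm2})$ is $\gtrsim\min(1,\ell(I_j))$. The same holds on the negative arm. Choose constants $c_1\ll c_2\ll1$.
\begin{itemize}
\item If $\ell(I_j)\ge c_1$, the claim follows at once.
\item If $\ell(I_j)<c_1$ and $\ell(-I_j)\ge c_2$, two of the intervals on the negative arm are at distance $\gtrsim c_2$ from each other. The set $\Gamma(I_j)$ has diameter $O(c_1)$, so it cannot be close to both.
\item If $\ell(I_j)<c_1$ and $\ell(-I_j)<c_2$, then $D_j>1/2$ forces $\operatorname{dist}(I_j,-I_j)\gtrsim1$.
\end{itemize}
This proves the claim.

Let $\phi_J\ge0$ be a standard smooth bump supported in $J$, with integral one. Put
$$
T_j=\int\pi(\Gamma(t))\big(\phi_{I_j}-\phi_{J_j}\big)(t)\,dt,\qquad f=1_{\exp(\eta B)},
$$
where $\eta$ is a small constant. By the claim, the two parts of $T_jf$ have disjoint supports. The first part has the same integral as $f$ and is supported in $\exp(CB)\Gamma(2^j)^{-1}$. This set has measure $O(|\exp(\eta B)|)$, so $\|T_jf\|_2\gtrsim\|f\|_2$.

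Every finite sum $\sum\pm T_j$ has norm $O(M)$. Averaging over signs gives $\sum\|T_jf\|_2^2\lesssim M^2\|f\|_2^2$. Hence $\nu(\Gamma)\lesssim1+M^2$, and Theorem \ref{main} is proved. \qed

\section{Boundedness of $\cH$ and $\cM$}\label{s6}

From now on $\Gamma$ is odd, and constants may depend on $L$. We have $V(-t)=\tilde V(t)$ and $\nu(\Gamma^{-1})=\nu(\Gamma)$. By rescaling the Lie norm as in Section \ref{s2}, condition \eqref{D} improves to
\begin{equation}\label{D2}
\ell([t,Lt])\lesssim1\quad\Longrightarrow\quad\|\log\Gamma(t)\|\lesssim\ell([t,Lt]).
\end{equation}
The same remark applies to the hypothesis of Theorem \ref{max}.

\begin{lemma}\label{window}
Assume \eqref{D} and fix a Lie norm. Among the indices $j$ with $\min(\ell(I_j),\ell(-I_j))\lesssim1$, all but $O(1)$ satisfy $\ell(H_j)\lesssim1$, where $H_j=[2^{j-1},L2^j]$.
\end{lemma}

\begin{proof}
Consider first the indices with $\ell(I_j)\lesssim1$. With $O(1)$ exceptions, $H_j$ lies in a maximal regular interval that also contains some $I_{j'}$ to the right of $H_j$ with $\ell(I_{j'})\lesssim1$. In \eqref{uw}, the integral of $u$ over $H_j$ is controlled by $I_{j'}$, and that of $w$ by $I_j$. So $\ell(H_j)\lesssim1$.

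If $\ell(-I_j)\lesssim1$, the same argument gives $\int_{H_j}\|\tilde V\|\lesssim1$. Put $g=\Gamma(2^j)$. On $H_j$ we have $\Gamma=e^Zg$ with $\|Z\|\lesssim1$, and $\Ad_gV=\Ad(e^{-Z})\tilde V$. So $H_j$ has bounded length in the Lie norm $\|\Ad_g\cdot\|$. By \eqref{D2}, $\|\log g\|=\|\Ad_g\log g\|\lesssim1$. The two norms are therefore equivalent, and $\ell(H_j)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Clearly (b) implies (a).

Assume (a). Fix a Lie norm with unit ball $B$ and a small constant $\eta$. Suppose that $\ell([t,Lt])\le\eta$ and that $g=\Gamma(t)$ has $\|\log g\|\ge1$. For $t\le r\le Lt$, write $\Gamma(r)=ge^{Z(r)}$ with $\|Z(r)\|\lesssim\eta$. Let $f=1_{\exp(\eta B)}$ and $h=1_{\exp(C\eta B)}$, with $C$ so large that
$$
\langle\pi(\Gamma(r))f,\pi(g)h\rangle=\|f\|_2^2 .
$$
We also have $\langle\pi(\Gamma(r)^{-1})f,\pi(g)h\rangle=0$. Otherwise $\|\log(ge^Zg)\|\lesssim\eta$. Then $2\|\log(ge^Z)\|=\|\log(ge^Zge^Z)\|\lesssim\eta$, which contradicts $\|\log g\|\ge1$.

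Testing the part of $\cH$ with $t<|r|<Lt$ on $f$ and $\pi(g)h$ now shows that $\log L\lesssim\|\cH\|$. So for large $L$, the inequality $\ell([t,Lt])\le\eta$ implies $\|\log\Gamma(t)\|<1$. Applying this to the norm $\|\cdot\|_{1/\eta}$ gives (c).

Assume (c). By Theorem \ref{main} it suffices to bound $\nu(\Gamma)$. By Lemma \ref{window}, we need only count indices $j$ for which $\ell(H_j)\lesssim1$ and $H_j$ lies in a given maximal regular interval. For these, \eqref{D2} gives $\|\log\Gamma\|\lesssim\ell(H_j)$ on $H_j$. Hence $\ell(-I_j)\lesssim\ell(I_j)$ and $D_j\lesssim\ell(H_j)$. Moreover, the chord between any two points of $\bigcup H_j$ is bounded. By Lemma \ref{chord}(iii), this union has length $O(1)$. The $H_j$ have bounded overlap, so $\sum D_j\lesssim1$. Thus only $O(1)$ of these indices have $D_j>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
The hypothesis implies \eqref{D}, so Proposition \ref{arc} is available. It also implies that $\Gamma$ has finite length. Let $B_j$ be the box generated by the vectors $\int_0^{2^j}a(t)V(t)\,dt$ with $|a|\le1$, and let $\bB_j$ be a frame of $B_j$. Consider the pairs
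$$
\tau_j=\big(\Gamma(2^{j-1}),C_{I_j};\ 1,\bB_j\big).
$$

Fix a Lie norm and put $\lambda_j=\ell((0,2^j])$. Then $\lambda_j\lesssim\|\bB_j\|$. If $\tau_j$ or $\tau_j^*$ has nonzero weight, then either $\|\bB_j\|\le1$, or the chord of $I_j$ or of $-I_j$ has norm at most one. Lemmas \ref{chord}(iii) and \ref{window} and the hypothesis show that $\lambda_j\lesssim1$, with $O(1)$ exceptions.

When $\lambda_j\lesssim1$, both weights are $O(\lambda_j^\kappa)$. In this range the hypothesis also gives $\ell((0,Lt])\ge(1+c)\ell((0,t])$. So the total weight is $O(1)$. Corollary \ref{pairs} and Proposition \ref{arc} now give
$$
\Big\|\sum_j\pm\big(\cA(I_j)-Q(\bB_j)\big)\Big\|\lesssim1 .
$$
Taking adjoints and averaging over signs, we get
$$
\sum_j\big\|\big(\cA(I_j)^*-Q(-\bB_j)\big)f\big\|_2^2\lesssim\|f\|_2^2 .
$$

The spans of the $B_j$ are nested subalgebras, so they take at most $n+1$ values. Within each corresponding subgroup, the sets $\exp(nB_j)$ are nested and symmetric, and their triple products have comparable measure. The averages over these sets dominate $Q(-\bB_j)$. The Vitali covering argument on each coset shows that $\sup_j|Q(-\bB_j)f|$ is bounded on $L^2(G)$.

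Since $\cM f\le2\sup_j\cA(I_j)^*|f|$, the case $p=2$ follows. Interpolation with $L^\infty$ gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heis}]
Put $T=(0,0,1)$, $\bar\Gamma=(t,\alpha,\bar\beta)$, $\theta=\bar\beta''/\alpha''$, and $Y_r=(0,1,\theta(r))$. Then $\theta'=\bar D_3/(\alpha'')^2>0$. For $t>0$,
$$
V=\bar\Gamma',\qquad\tilde V=V+h_2T,\qquad V'=\alpha''Y_t,\qquad\tilde V'=\alpha''(Y_t+tT).
$$
Hence $\Gamma$ has finite order. We also have $h_2'=t\alpha''$ and $\bar h_3'=\theta'h_2$. For $0<v\le r$,
\begin{equation}\label{taylor}
V(v)=V(r)-\big(\alpha'(r)-\alpha'(v)\big)Y_r+\rho(v,r)T,\qquad\rho(v,r)=\int_v^r\big(\alpha'(x)-\alpha'(v)\big)\theta'(x)\,dx .
\end{equation}
Both $\alpha'(r)-\alpha'(v)$ and $\rho(v,r)$ are nonnegative. Their integrals over $0<v<r$ are $h_2(r)$ and $\bar h_3(r)$. Write $H=th_2+\bar h_3$.

\emph{Necessity.} Assume \eqref{D}. Put $r=Lt$, $a=h_2(r)-h_2(t)$, and $b=\bar h_3(r)-\bar h_3(t)$. Take the Lie norm whose unit ball is the convex hull of
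$$
\pm tV(r),\qquad\pm aY_r,\qquad\pm(b+ta)T .
$$
For $t\le v\le r$ we have $\alpha'(r)-\alpha'(v)\le a/t$ and $\rho(v,r)\le b/t$. So $\ell([t,r])\le3L$, and \eqref{D2} gives $\|\log\Gamma(t)\|\lesssim1$.

Now $\log\Gamma(t)=\int_0^tV+\frac12(\int_0^th_2)T$. By \eqref{taylor}, its coordinates along $Y_r$ and $T$ have absolute values at least $h_2(t)$ and $\bar h_3(t)$. Therefore $h_2(t)\lesssim a$ and $H(t)\lesssim b+ta\le H(r)-H(t)$. Iterating, both functions have bounded doubling time.

\emph{Sufficiency.} We verify the hypothesis of Theorem \ref{max}, which implies \eqref{D}. Let $C$ be a doubling constant for both $h_2$ and $H$. Take $L$ large and suppose $\ell([t,Lt])\le1$. Choose $t_1<\dots<t_6$ in $[t,Lt]$ with $t_{i+1}\ge Ct_i$ and $t_i\|V(t_i)\|\lesssim1$. The bracket of $t_5V(t_5)$ and $t_6V(t_6)$ is a multiple of $T$, with coefficient at least $\frac12t_5h_2(t_6)$. So
\begin{equation}\label{area}
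t_6h_2(t_6)\|T\|\lesssim1 .
\end{equation}

Let $\xi$ be a functional of norm at most one, and put $\psi(r)=\xi(Y_r)$. This is a monotone function. Let
$$
F(r)=\xi\big(rV(r)-\bar\Gamma(r)\big)=h_2(r)\psi(r)-\xi(T)\bar h_3(r).
$$
Then $F'=\psi h_2'$ and $F(t_i)-F(t_1)=O(1)$.

On at least two of the intervals $[t_1,t_2]$, $[t_3,t_4]$, $[t_5,t_6]$, the function $\psi$ has constant sign. On such an interval $F$ and $\xi(V)$ are monotone, and $h_2$ at least doubles. At a point $r$ of the interval where $|\psi|$ is smallest, we therefore have
$$
r|\xi(V(r))|+h_2(r)|\psi(r)|+|F(r)-F(t_1)|\lesssim1 .
$$
We obtain two such points $r$ and $r'\ge Cr$. Subtracting the values of $F$ gives $|\xi(T)|(\bar h_3(r')-\bar h_3(r))\lesssim1$. With \eqref{area} this gives $|\xi(T)|(H(r')-H(r))\lesssim1$, and by doubling $|\xi(T)|H(r)\lesssim1$. Finally, \eqref{taylor} yields
$$
\int_0^t|\xi(V)|\le r|\xi(V(r))|+h_2(r)|\psi(r)|+|\xi(T)|\bar h_3(r)\lesssim1 .
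$$
Summing over a frame of the dual unit ball gives $\ell((0,t])\lesssim1$. After enlarging $L$, Theorems \ref{odd} and \ref{max} apply.
\end{proof}

\end{document}
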